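\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\real}{{\mathbb R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\pf}[1]{\noindent{\bf Proof of #1}:\quad}
\newcommand{\done}{\quad$\Box$\par\medskip}

\begin{document}

\baselineskip=18pt

\begin{center}
{\large\bf Confining the integral differences of an $\mathcal{N}$--set\\ to lines and planes}
\footnotetext{{\em 2020 Mathematics Subject Classification}. Primary 11B75, 11H06, 11P21; Secondary 20F10.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
Abstract
\end{center}
\begin{quote}
\small An $\mathcal{N}$--set is a compact set $A\subseteq\real^n$ with $A+\z^n=\real^n$.
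Borisov and Jin proved that for $n=2$ the set $(A-A)\cap\z^2$ never lies on two lines through the
origin. We determine all unions of lines through the origin on which it can lie. We also characterize
the sets $(A-A)\cap\z^2$ by the splitting of a group extension, and prove that no algorithm recognizes
them. The conjecture of Borisov and Jin on three planes in $\real^3$ is shown to have exactly three
exceptions up to $GL_3(\z)$. In dimension $n$ some integral difference has more than $n/2$ nonzero
coordinates, and this is sharp up to $O(\sqrt n)$.
\end{quote}

For an $\mathcal{N}$--set $A\subseteq\real^n$ write $D(A)=(A-A)\cap\z^n$. We say that a set
$S\subseteq\real^n$ {\em admits an $\mathcal{N}$--set} if $D(A)\subseteq S$ for some
$\mathcal{N}$--set $A$. P.\ Hegarty and M.\ Nathanson asked whether the union of the two coordinate axes
of $\real^2$ admits an $\mathcal{N}$--set. We consider the general form of their question.

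\begin{question}\label{que}
Which unions of lines through the origin of $\real^2$ admit an $\mathcal{N}$--set?
\end{question}

Question \ref{que} belongs to the inverse problem of Nathanson \cite{N}, which asks for a description of
all the sets $D(A)$. Such a set is finite and symmetric, contains $0$, and generates $\z^n$. For $n=1$
these conditions are sufficient \cite{N}. For $n=2$ they are not: Borisov and Jin \cite{BJ} and
Ljuji\'c and Sanabria \cite{LS1} showed that the two axes admit no $\mathcal{N}$--set. The same holds
for any two lines \cite{BJ}, and for $n$ independent lines in $\real^n$ when $n\geqslant2$ \cite{LS2}.
Sankar \cite{Sa} found further necessary conditions and a family of examples, and asked for a
characterization, even for $n=2$.

For $E\subseteq\z^n$, an {\em $E$--chain} is a sequence $H_0,\dots,H_m$, $m\geqslant1$, of proper
subgroups of $\z^n$ such that
\[E\subseteq H_{i-1}\cup H_i\qquad(1\leqslant i\leqslant m).\]
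Our main theorem answers Question \ref{que}.

\begin{theorem}\label{main}
Let $L$ be the union of any family of lines through the origin of $\real^2$, and let $E=L\cap\z^2$.
Then $L$ admits an $\mathcal{N}$--set if and only if $H_0\cap\dots\cap H_m$ contains a primitive vector
for every $E$--chain $H_0,\dots,H_m$.
\end{theorem}

The theorem of Borisov and Jin follows from the chain $\z\times\{0\}$, $\{0\}\times\z$. Longer chains
are really needed, as an example with five lines will show. In the course of the proof we obtain an
algebraic description of all the sets $D(A)$ in the plane (Theorem \ref{split}). Afterwards we prove that
the unrestricted inverse problem is undecidable for every $n\geqslant2$ (Theorem \ref{undec}), give an
asymptotically sharp $n$-dimensional version of the theorem of Borisov and Jin (Theorem \ref{dim}), and
decide their conjecture for every triple of planes (Theorem \ref{planes}).

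\emph{Acknowledgements.} The discretization below is a variant of that in \cite{BJ}. Cocycles on the
torus were applied to this problem in \cite{LS1,LS2,Sa}, and the device for enlarging $D(A)$ in Lemma
\ref{maps} is from \cite{Sa}. The group $G_0$ in the proof of Theorem \ref{undec} and its map to an Artin
group come from Dicks and Leary \cite{DL} and Leary \cite{Le}. The word problem was applied to a different
question on $\z^2$--equivariant maps in \cite{GJKS}. Lemma \ref{conn} is due to Chudnovsky \cite{Ch}, and
was applied to cubes by Bendersky and Grbi\'c \cite{BG}.

\bigskip

Two objects will be used throughout.

\begin{definition}
Let $E\subseteq\z^n$ be symmetric and contain $0$.
\begin{enumerate}
\item $X(E)$ is the simplicial complex whose simplices are the finite sets $\sigma\subseteq\z^n$ with
$\sigma-\sigma\subseteq E$. A map $F:\real^n\to X(E)$ is called equivariant if it commutes with the
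translations by $\z^n$.
\item $G(E)$ is the group with generators $[e]$, $e\in E$, and relations $[a][b]=[a+b]$ whenever
$a,b,a+b\in E$. The homomorphism $\pi:G(E)\to\z^n$ sends $[e]$ to $e$. We say that $\pi$ splits if
$\pi s=\mathrm{id}$ for some homomorphism $s:\z^n\to G(E)$.
\end{enumerate}
\end{definition}

The relations say that $[0]=1$ and that, whenever $a,b,c\in E$ have sum $0$, the elements $[a],[b],[c]$
commute and have product $1$.

\begin{lemma}\label{maps}
Let $E\subseteq\z^n$ be symmetric and contain $0$.
\begin{enumerate}
\item If $E$ admits an $\mathcal{N}$--set, then there is an equivariant simplicial map from a
$\z^n$--periodic triangulation of $\real^n$ to $X(E)$, and $\pi$ splits.
\item If there is a continuous equivariant map $F:\real^n\to X(E)$, then $E$ admits an
$\mathcal{N}$--set. If moreover $E$ is finite, then $E=D(A)$ for some $\mathcal{N}$--set $A$.
\end{enumerate}
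\end{lemma}

\pf{Lemma \ref{maps}}
(1) Let $D(A)\subseteq E$. The compact set $A-A$ has distance $\epsilon>0$ from
$\z^n\smallsetminus D(A)$. Take a periodic triangulation of mesh less than $\epsilon$ with $0$ as a
vertex. For each vertex $v$ choose $f(v)\in\z^n$, equivariantly, with $v-f(v)\in A$. If $v,w$ are
adjacent, then $f(v)-f(w)$ is at distance less than $\epsilon$ from $A-A$, so it lies in $E$. Thus $f$ is
simplicial.

To an edge path $v_0,\dots,v_l$ assign the element
$[f(v_1)-f(v_0)]\cdots[f(v_l)-f(v_{l-1})]$ of $G(E)$. It is unchanged by integral translations and by
moving the path across a triangle. Since $\real^n$ is simply connected, it depends only on the
endpoints. Its value $s(z)$ on the paths from $0$ to $z\in\z^n$ defines a splitting.

(2) Let $A$ be the set of $x$ such that the barycentric coordinate of $F(x)$ at the vertex $0$ is at least
as large as every other. This set is closed and $A+\z^n=\real^n$. It is bounded because $F([0,1]^n)$ lies
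in a finite subcomplex. If $x,x-z\in A$ with $z\in\z^n$, then $F(x)$ has positive coordinates at $0$ and
$z$. Hence $D(A)\subseteq E$.

Let $B$ be a small open ball centered in $A$. Then
$A_1=(A\smallsetminus(B+\z^n))\cup\overline B$ is an $\mathcal{N}$--set with $D(A_1)\subseteq D(A)$, and
no point of $B$ is congruent modulo $\z^n$ to another point of $A_1$. If $E$ is finite, choose distinct
points $x_e\in B$, $e\in E$, and add the points $x_e+e$ to $A_1$. The integral differences of the new set
are exactly $E$.\done

\begin{theorem}\label{split}
A symmetric set $E\subseteq\z^2$ containing $0$ admits an $\mathcal{N}$--set if and only if
$\pi:G(E)\to\z^2$ splits. For finite $E$ this holds if and only if $E=D(A)$ for some $\mathcal{N}$--set $A$.
\end{theorem}

\pf{Theorem \ref{split}}
By Lemma \ref{maps} it suffices to construct an equivariant map from a splitting $s$. A word in the
letters $[e]$ defines an edge path in $X(E)$ from any initial vertex. Words that are equal in $G(E)$ give
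homotopic paths, because a relation moves a path across a possibly degenerate triangle. Map the horizontal
unit segments of the integer grid along a word for $s(1,0)$, and the vertical ones along a word for
$s(0,1)$. These elements commute, so the map extends over $[0,1]^2$, and then equivariantly over
$\real^2$.\done

\pf{Theorem \ref{main}}
A subgroup of $\z^2$ contains a primitive vector exactly when its quotient is cyclic. So necessity is the
case $n=2$ of the next lemma.

\begin{lemma}\label{chain}
If $E\subseteq\z^n$ admits an $\mathcal{N}$--set and $H_0,\dots,H_m$ is an $E$--chain, then
$\z^n/(H_0\cap\dots\cap H_m)$ is cyclic.
\end{lemma}

\pf{Lemma \ref{chain}}
We may assume that $E=D(A)$. Let $s$ be a splitting, and suppose $E\subseteq H\cup H'$ with $H,H'$ proper
subgroups. If $a,b,a+b\in E$, then two of these vectors, and hence all three, lie in the same one of
$H,H'$. Therefore $[e]\mapsto(e+H)(e+H')$ defines a homomorphism to the free product,
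\[\theta:G(E)\longrightarrow(\z^n/H)*(\z^n/H').\]
The abelian group $\theta s(\z^n)$ projects onto both factors, so it is not conjugate into either of them.
By the Kurosh subgroup theorem it is infinite cyclic. Thus $K(H,H')=\ker\theta s$ is a subgroup of
$H\cap H'$ with $\z^n/K(H,H')\cong\z$. Clearly $K(H,H')=K(H',H)$.

If $H''$ is a subgroup of $H'$ and $E\subseteq H\cup H''$, then the map $\theta$ for $(H,H')$ factors
through that for $(H,H'')$. Hence $K(H,H'')\subseteq K(H,H')$, and equality holds because both quotients
are $\z$. In particular
\[K(H_i,H_{i-1})=K(H_i,H_{i-1}\cap H_{i+1})=K(H_i,H_{i+1})\qquad(0<i<m).\]
So $K(H_0,H_1)$ lies in every $H_i$.\done

For sufficiency we must find two commuting elements of $G(E)$ above a basis of $\z^2$. They will come from
the following lemma.

\begin{lemma}\label{group}
Let $\overline G$ be generated by finite abelian $p$--groups $G_p$, one for each $p$ in a finite set of
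primes. Call $\{p,q\}$ an edge if $G_p$ and $G_q$ do not commute elementwise. Suppose that the edges are
colored, and that for every color $c$ and every $p$ there is a decomposition $G_p=S_p^c\times T_p^c$, with
$T_p^c$ cyclic, such that
\begin{enumerate}
\item[(a)] if $\{p,q\}$ has color $c$, then $S_p^c$ centralizes $G_q$;
\item[(b)] if $c\ne c'$, then $G_p=S_p^cS_p^{c'}$;
\item[(c)] if $\{p,q\}$ has color $c'\ne c$, then $T_p^c\subseteq S_p^{c'}$ or $T_q^c\subseteq S_q^{c'}$.
\end{enumerate}
Then any two cosets of $[\overline G,\overline G]$ have commuting representatives.
\end{lemma}

\pf{Lemma \ref{group}}
Let $W$ be the free product of the $G_p$ modulo the relations in (a) and the relations $[G_p,G_q]=1$ for
the pairs that are not edges. Since $W$ maps onto $\overline G$, it suffices to treat $W$. Fix a color
$c$. Let $\Gamma_c\subseteq W$ be generated by all the $T_p^c$, let $K_c=[\Gamma_c,\Gamma_c]$, and let $C$
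be the common centralizer in $W$ of all the $S_p^c$.

If $z\in S_r^c$ for some prime $r$, then every element of $G_p$ is congruent modulo $S_p^c$ to one that
commutes with $z$. Indeed, if $\{p,r\}$ is an edge of color $c'\ne c$, this follows from (a) and (b), and
in all other cases $z$ centralizes $G_p$. Consequently conjugation by $G_p$ preserves $C$, so $C$ is normal
in $W$.

Let $\{p,q\}$ have color $c$, and let $g\in G_p$, $h\in G_q$. By (a), $[g,h]$ depends only on $g$ modulo
$S_p^c$ and $h$ modulo $S_q^c$. It therefore lies in $K_c$. By the previous paragraph it also commutes with
each $z\in S_r^c$, so it lies in $C$. By (a) and (c),
\begin{equation}\label{TT}
[T_p^c,T_q^c]=1\quad\mbox{unless $\{p,q\}$ is an edge of color $c$.}
\end{equation}
Hence $K_c$ is the normal closure in $\Gamma_c$ of these commutators $[g,h]$, and $K_c\subseteq C$. As $W$
is generated by $\Gamma_c$ and the $S_p^c$, the group $K_c$ is normal in $W$. It follows that
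$[W,W]=\prod_cK_c$.

The projections $G_p\to T_p^c$ respect the relations of $W$, by (\ref{TT}), and so define a retraction
$\psi_c:W\to\Gamma_c$. It is the identity on $K_c$, and by (\ref{TT}) it is trivial on $K_{c'}$ for
$c'\ne c$. So an element of $[W,W]$ that is killed by every $\psi_c$ is trivial.

The abelian group $\Gamma_c/K_c$ is generated by cyclic groups of coprime orders, so it is generated by the
image of a single element $t_c$. Given $w\in W$, write $\psi_c(w)=t_c^{n_c}\kappa_c$ with $\kappa_c\in K_c$,
and put $w'=w\prod_c\kappa_c^{-1}$. Then $\psi_c(w')$ is a power of $t_c$ for every $c$. The commutator of
two such elements $w'$ is killed by every $\psi_c$, and is therefore trivial.\done

Assume now that $E$ satisfies the condition of Theorem \ref{main}. We may discard the irrational lines. Two
distinct subgroups of prime index $p$ meet in $p\z^2$, so they cannot cover $E$. Thus
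\begin{equation}\label{three}
\mbox{the primitive vectors of $E$ have at least three directions modulo each prime.}
\end{equation}

We first reduce to finitely many lines. Three distinct lines satisfy (\ref{three}) at all but finitely many
primes, so some finite subfamily satisfies (\ref{three}). Any proper subgroup lies in a subgroup of prime
index, and hence misses two nonparallel primitive vectors of this subfamily. If two proper subgroups cover
the lattice points of the subfamily, each of them therefore contains two such vectors. So there are only
finitely many covering pairs. For each pair that does not cover $E$, add a line of $L$ that witnesses this.
The resulting finite family has the same chains as $E$.

We may thus write $E=\bigcup_i\z u_i$ with finitely many primitive, pairwise nonparallel vectors $u_i$. Put
$G=G(E)$, $x_i=[u_i]$, $d_{ij}=\det(u_i,u_j)$ and $N=\prod_{i<j}|d_{ij}|$. The $x_i$ generate $G$. Since
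$d_{jl}u_i+d_{li}u_j+d_{ij}u_l=0$,
\begin{equation}\label{rel}
x_i^{d_{jl}},\ x_j^{d_{li}},\ x_l^{d_{ij}}\quad\mbox{commute and have product }1.
\end{equation}
In particular $x_i^N$ commutes with $x_j^{d_{li}}$ for all $l\ne j$. By (\ref{three}) these exponents
$d_{li}$ have greatest common divisor $1$. Hence the subgroup $Z$ generated by the $x_i^N$ is central. By
(\ref{three}) and (\ref{rel}), $Z/Z^p$ is generated by two elements for every prime $p$. Also
$\pi(Z)=N\z^2$. It follows that $Z\cong\z^2$ and that $\pi$ is injective on $Z$.

Let $\overline G=G/Z$. For each prime $p\mid N$, let $x_{i,p}$ be the $p$--part of the image of $x_i$,
which has finite order. By (\ref{rel}),
\begin{equation}\label{comm}
x_{i,p}\mbox{ commutes with }x_{j,q}\mbox{ if }p\nmid d_{jl}\mbox{ and }q\nmid d_{il}\mbox{ for some }l.
\end{equation}
For $p=q$ such an $l$ always exists, so the group $G_p$ generated by the $x_{i,p}$ is abelian. Taking
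$p$--parts in (\ref{rel}) shows that $x_{i,p}$ and $x_{j,p}$ generate $G_p$ whenever $p\nmid d_{ij}$. Now
$\pi$ maps $G_p$ onto the Sylow $p$--subgroup of $(\z/N\z)^2$, and by comparing orders we see that this is an
isomorphism. We obtain a surjective homomorphism $\sigma_p:\z^2\to G_p$ with $\sigma_p(u_i)=x_{i,p}$, whose
kernel is $p^a\z^2$ for the largest power $p^a$ dividing $N$.

Next we color the edges. Let $\{p,q\}$ be an edge, and choose $x_{i,p}$ and $x_{j,q}$ that do not commute. By
(\ref{comm}), the subgroups $H_{pq}=\z u_j+p\z^2$ and $H_{qp}=\z u_i+q\z^2$, of indices $p$ and $q$, cover
$E$. Define the proper subgroup
\[M_{pq}=\{u\in\z^2:\sigma_p(u)\mbox{ centralizes }G_q\}.\]
We claim that $E\subseteq M_{pq}\cup H_{qp}$. Take any $u_a\notin H_{qp}$. By (\ref{three}) there are
$u_b,u_l\notin H_{pq}$ with $p\nmid d_{bl}$. Both lie in $H_{qp}$, so $q\nmid d_{ab}d_{al}$. By (\ref{comm}),
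$x_{a,p}$ commutes with $x_{b,q}$. It also commutes with $x_{a,q}$, and these two elements generate $G_q$.
This proves the claim. By symmetry
\[M_{pq},\ H_{qp},\ H_{pq},\ M_{qp}\]
is an $E$--chain. Give two edges the same color if their chains are parts of a common $E$--chain. This is an
equivalence relation, since chains can be reversed and concatenated. All the chains of a color $c$ fit into
one $E$--chain, so by hypothesis their members contain a common primitive vector $k_c$.

If $p$ is on no edge of color $c$, put $S_p^c=G_p$ and $T_p^c=1$. Otherwise let $S_p^c$ be generated by
$\sigma_p(k_c)$. Then (a) holds because $k_c\in M_{pq}$. If $\{p,q\}$ and $\{p,r\}$ have different colors $c$
and $c'$, then $H_{pq}\ne H_{pr}$. So $k_c$ and $k_{c'}$ are independent modulo $p$, and
$G_p=S_p^c\times S_p^{c'}$. This gives (b).

To obtain (c), assign each edge $\{p,q\}$ to an endpoint $p$ for which $u_1\in H_{pq}$. Only one subgroup of
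index $p$ contains $u_1$, so all the edges assigned to $p$ have the same color. Suppose that $p$ is on an edge
of color $c$. If an edge of color $c'\ne c$ is assigned to $p$, put $T_p^c=S_p^{c'}$. Otherwise let $T_p^c$ be
any complement of $S_p^c$. Then $T_p^c$ is cyclic and (c) holds.

By Lemma \ref{group} there are commuting elements of $\overline G$ above the standard basis of $(\z/N\z)^2$.
Since $\pi(Z)=N\z^2$, they have lifts $x,y\in G$ with $\pi(x)=(1,0)$ and $\pi(y)=(0,1)$. Their commutator lies
in $Z\cap\ker\pi=1$. So $\pi$ splits, and Theorem \ref{split} completes the proof.\done

\medskip

For finitely many rational lines Theorem \ref{main} is a finite test, because under (\ref{three}) each member
of a chain contains two of the $u_i$ and misses two others.

For at most four lines (\ref{three}) is sufficient. With three lines there are no chains at all. With four,
the members of a chain contain alternately, say, $\z u_1+\z u_2$ and $\z u_3+\z u_4$, and these lattices have
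cyclic quotients of coprime orders. For instance, the vectors $(1,0),(1,2),(-2,3),(-7,5)$ have determinants
$2,3,5,7,19,11$, so their lines admit an $\mathcal{N}$--set. Thus $D(A)$ need not contain a basis of $\z^2$.

For five lines (\ref{three}) is not sufficient. The lines through $(1,1)$, $(3,-2)$, $(1,-4)$, $(2,-1)$,
$(4,1)$ satisfy it, but they have the chain
\[\{y\equiv0\bmod2\},\quad\{x\equiv y\bmod3\},\quad\{x\equiv y\bmod5\},\quad\{x\equiv0\bmod2\},\]
whose intersection lies in $2\z^2$.

\bigskip

For arbitrary finite sets no such test exists.

\begin{theorem}\label{undec}
Let $n\geqslant2$. No algorithm decides whether a given finite set $E\subseteq\z^n$ equals $D(A)$ for some
$\mathcal{N}$--set $A$.
\end{theorem}

\pf{Theorem \ref{undec}}
It suffices to treat $n=2$. Indeed, put $E'=E\times\{-1,0,1\}^{n-2}$ for a finite symmetric $E\subseteq\z^2$
containing $0$. If $D(A)=E$, then $D(A\times[0,1]^{n-2})=E'$. If $D(A')=E'$, then the projection $A$ of
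$A'\cap(\real^2\times\z^{n-2})$ to $\real^2$ is an $\mathcal{N}$--set with $D(A)\subseteq E$, and Theorem
\ref{split} applies.

By the Novikov--Boone theorem there is a finitely presented group with unsolvable word problem. Given a word
$w$, attach to the presentation complex the mapping cylinder of a loop representing $w$. Triangulate, choose
two vertices $v_0,v_1$ on the free boundary circle of the cylinder, and subdivide barycentrically twice. We
get a finite complex $K$ in which any set of pairwise adjacent vertices spans a simplex. The vertices
$v_0,v_1$ are not adjacent and have no common neighbor. They cut the circle into two arcs $\alpha,\beta$,
which we direct from $v_0$ to $v_1$. Each arc is a full subcomplex, and $w=1$ if and only if $\alpha$ and
$\beta$ are homotopic with fixed endpoints.

List the vertices as $v_0,v_1,v_2,\dots$. Put $\phi(v_0)=0$ and $\phi(v_i)=10^{i-1}$ for $i\geqslant1$. For a
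directed edge $e=(u,v)$ put $\phi(e)=\phi(v)-\phi(u)$. Let $E$ consist of $0$ and the following vectors with
their negatives:
\[(0,2),\quad(0,3),\quad(\phi(e),0)\ \ (e\in K),\quad(\phi(e),2)\ \ (e\in\alpha),\quad(\phi(e),3)\ \ (e\in\beta).\]
By Theorem \ref{split} it remains to show that $\pi$ splits if and only if $\alpha$ and $\beta$ are homotopic.

We first compute $G(E)$. By the choice of $\phi$, a sum of two or three numbers $\phi(e)$ vanishes only if the
edges are opposite or form a directed triangle. If three vectors of $E$ have sum $0$, their second
coordinates are $0,t,-t$ with $t\in\{0,2,3\}$. Distinct edges $e,e'$ of one arc have different heads and
different tails, so $\phi(e)-\phi(e')$ is not of the form $\phi(e'')$. Writing $b=[(0,2)]$ and $d=[(0,3)]$,
and eliminating the other generators with $t\ne0$, we find that
\[G(E)=\langle G_0,b,d\mid b\mbox{ centralizes }P_\alpha,\ d\mbox{ centralizes }P_\beta\rangle.\]
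Here $G_0$ is generated by the directed edges of $K$, subject to $(v,u)=(u,v)^{-1}$ and
$(u,v)(v,v')=(u,v')$ for each triangle $\{u,v,v'\}$. The subgroups $P_\alpha,P_\beta$ are generated by the
edges of $\alpha,\beta$.

If the arcs are homotopic, then the products of their edges are the same element $x\in G_0$. It commutes with
$y=db^{-1}$, and $\pi(x)=(1,0)$, $\pi(y)=(0,1)$. So $\pi$ splits.

Conversely, let $x,y$ be any commuting elements with these images. The group $G(E)$ is a double HNN extension
of $G_0$ and acts on its Bass--Serre tree \cite{Serre}. Define the height of a vertex $gG_0$ to be the second
coordinate of $\pi(g)$. Edges of type $b$ change the height by $\pm2$, and edges of type $d$ change it by
$\pm3$. Since $y$ raises all heights by $1$, it translates an axis that contains edges of both types. The
element $x$ commutes with $y$, so it also acts on this axis by a translation. It preserves heights, which tend
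to $\pm\infty$ along the axis, so it fixes the axis pointwise. At a vertex where the two types meet we obtain
conjugates $x_\alpha\in P_\alpha$ and $x_\beta\in P_\beta$ of $x$ with
\[x_\alpha=gx_\beta g^{-1},\qquad g\in G_0.\]

Let $R$ be the right-angled Artin group generated by the vertices of $K$, with the relations that adjacent
vertices commute. We use the following standard facts \cite{Se}. A word is reduced, that is, of minimal
length, if and only if no letter can be brought next to its inverse by swapping commuting letters. Two reduced
words for one element differ by such swaps. The centralizer of a nontrivial cyclically reduced word lies in
the subgroup generated by its letters and by the vertices adjacent to all of them.

For a full subcomplex $J$, let $R_J$ be the subgroup generated by its vertices. Killing the other vertices
retracts $R$ onto $R_J$. Let $h:R\to\z$ be the total exponent sum. Define $\rho:G_0\to\ker h$ by
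$\rho(u,v)=u^{-1}v$.

Retracting onto $R_\alpha$, we get $\rho(x_\alpha)=a^{-1}ra$, where $a\in R_\alpha$ and $r$ lies in the free
group $\langle v_0,v_1\rangle$. Since $\pi(x_\alpha)=(1,0)$, the exponent sums of $v_0,v_1$ in $r$ are $-1,1$.
After conjugating $r$ and changing $a$ accordingly, we may assume that $r$ begins with a power of one of
$v_0,v_1$ and ends with a power of the other. We may also assume that $h(a)\ne0$, since otherwise we can move
the maximal initial power of $r$ to its end. Put $c=a\rho(g)$, so that $\rho(x_\beta)=c^{-1}rc$. If $c'$ is the
retraction of $c$ onto $R_\beta$, then $cc'^{-1}$ centralizes $r$, and so lies in $\langle v_0,v_1\rangle$.
Hence $c\in R_\beta$.

For $1\ne z\in R$, choose a reduced word for $z$ and let $\lambda(z)$ be the vertex in its first letter. If
$\sigma$ is a simplex of $K$, then $\lambda$ maps the nontrivial elements of any coset $zR_\sigma$ into one
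simplex. To see this, take $z$ shortest in its coset, so that $zz'$ is reduced for every reduced word $z'$ in
$R_\sigma$. A possible first vertex of $zz'$ is either a possible first vertex of $z$, or a vertex of $\sigma$
that commutes with every letter of $z$. Any two such vertices are equal or adjacent.

Therefore, if $h(z)\ne0$, a word $e_1\cdots e_l$ in the generators of $G_0$ defines an edge path in $K$ with
vertices $\lambda(z\rho(e_1\cdots e_j))$, $0\leqslant j\leqslant l$. Each relation of $G_0$ involves only one
simplex, so a word equal to $1$ gives a contractible loop. Apply this to $z=r^{-N}a$ and the word
\[x_\alpha^{2N}\,g\,x_\beta^{-2N}\,g^{-1},\]
where $x_\alpha,x_\beta$ are written in the edges of $\alpha,\beta$ and $N$ is large. The four parts lead in
$R$ from $r^{-N}a$ to $r^Na$, then to $r^Nc$, then to $r^{-N}c$, and back. The first part stays in $R_\alpha$
and the third in $R_\beta$, so they give paths in $\alpha$ and in $\beta$.

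The second part consists of elements $r^Nz'$ with $z'$ of length bounded independently of $N$. Such an element
has a reduced word beginning with $r$. As no vertex commutes with both $v_0$ and $v_1$, its only possible first
vertex is the first vertex of $r$. In the same way, the fourth part gives the constant path at the last vertex
of $r$. Our contractible loop thus runs inside $\alpha$ from one endpoint to the other and returns inside
$\beta$. So $\alpha$ and $\beta$ are homotopic.\done

\medskip

We turn to higher dimensions. Let $k(n)$ be the largest integer $k$ such that, for every $\mathcal{N}$--set
$A\subseteq\real^n$, some vector of $D(A)$ has at least $k$ nonzero coordinates. The theorem of Borisov and Jin
says that $k(2)=2$, and the theorem of \cite{LS2} says that $k(n)\geqslant2$ for $n\geqslant2$.

\begin{theorem}\label{dim}
There is an absolute constant $C$ such that for all $n\geqslant1$
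\[\frac{n+1}2\leqslant k(n)\leqslant\frac n2+C\sqrt n.\]
If equality holds on the left, then there is a Hadamard matrix of order $n+1$. The values
$k(1),\dots,k(6)$ are $1,2,2,3,4,4$.
\end{theorem}

\pf{Theorem \ref{dim}}
Let $E_k$ be the set of vectors in $\z^n$ with at most $k$ nonzero coordinates. Then $k(n)$ is the least $k$
for which $E_k$ admits an $\mathcal{N}$--set. For this $k$ let $F:\real^n\to X(E_k)$ be the simplicial map of
Lemma \ref{maps}. Regard the barycentric coordinates of $F(x)$ as the law of a random vector $\xi\in\z^n$,
which takes at most $n+1$ values.

For $0<\delta<1/2$ choose a continuous function $\chi$ equal to $0$ on $[0,1/2-\delta]$ and to $1$ on
$[1/2+\delta,1]$. Define a smoothed median $g:\real^n\to\real^n$ by
\[g_i(x)=\sum_{t\in\z}t\,\bigl(\chi(\Pr(\xi_i\leqslant t))-\chi(\Pr(\xi_i<t))\bigr).\]
The map $g(x)-x$ is continuous and periodic, so $g$ is onto by Brouwer's fixed point theorem. If
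$\Pr(\xi_i=t)>1/2+\delta$, then $g_i(x)=t$ is an integer. So at a point with $g(x)=(1/2,\dots,1/2)$ all these
probabilities are at most $1/2+\delta$. Letting $\delta\to0$ and using the compactness of the torus, we find $x$
with $\Pr(\xi_i=t)\leqslant1/2$ for all $i$ and $t$.

Let $\xi'$ be an independent copy of $\xi$. Counting as in Plotkin's bound, we get
\[\frac n2\leqslant\sum_{i=1}^n\Pr(\xi_i\ne\xi_i')\leqslant k\Pr(\xi\ne\xi')\leqslant\frac{kn}{n+1}.\]
This is the lower bound. In the case of equality $\xi$ takes $n+1$ values, any two of which differ in exactly
$(n+1)/2$ coordinates, and each $\xi_i$ takes exactly two values. Renaming these two values $\pm1$ and appending
a coordinate $1$, we obtain the rows of a Hadamard matrix.

For the upper bound we use Chudnovsky's lemma, whose short proof we include.

\begin{lemma}\label{conn}
Suppose that every set of at most $2j$ vertices of a finite nonempty graph lies in the closed neighborhood of
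some vertex. Then the clique complex of the graph is $(j-1)$--connected.
\end{lemma}

\pf{Lemma \ref{conn}}
We use induction on $j$, the case $j=0$ being trivial. Cover the complex by the full subcomplexes on the closed
neighborhoods. These are cones. For $2\leqslant t\leqslant j+1$, an intersection of $t$ of them satisfies the
hypothesis for $j-t+1$, because $t+2(j-t+1)\leqslant2j$. It is therefore $(j-t)$--connected. Under these
conditions the nerve theorem \cite[Theorem 10.6]{Bj} says that the complex is $(j-1)$--connected if the nerve
is. The nerve contains the whole $j$--skeleton of the simplex on its vertices, so it is
$(j-1)$--connected.\done

Let $X_d$ be the full subcomplex of $X(E_k)$ on the corners of a $d$-dimensional unit cube of the integer grid.
Suppose that $X_d$ is $(d-1)$--connected for all $d\leqslant n$. Then we can construct an equivariant map
$\real^n\to X(E_k)$ by induction over the skeleta of the grid, sending each cube into its own copy of $X_d$.
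So $k(n)\leqslant k$ by Lemma \ref{maps}.

Spencer's theorem \cite{Sp} gives an absolute constant $C_0$ such that, for every $N\times N$ matrix $M$ with
entries in $[-1,1]$, some $v\in\{\pm1\}^N$ has $\|Mv\|_\infty\leqslant C_0\sqrt N$. Identify the corners of the
cube with $\{\pm1\}^d$, take at most $2d$ of them as rows, and pad with zeros to $N=2d$. We find a corner that
differs from each of them in at most $(d+C_0\sqrt{2d})/2$ coordinates. Lemma \ref{conn} now gives the upper
bound.

For $k=2$ the complexes $X_1$ and $X_2$ are simplices, and $X_3$ is the join of four pairs of points, which is a
$3$--sphere. Hence $k(3)\leqslant2$. Products of $\mathcal{N}$--sets give $k(a+b)\leqslant k(a)+k(b)$. The listed
values follow from these facts, the lower bound, $k(1)=1$, and the absence of a Hadamard matrix of order
$6$.\done

\medskip

Borisov and Jin \cite{BJ} conjectured that no union of three planes through the origin of $\real^3$ admits an
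$\mathcal{N}$--set. Since $k(3)=2$, this fails even for the coordinate planes. The complete list of exceptions is
short.

\begin{theorem}\label{planes}
A union of three two dimensional linear subspaces of $\real^3$ admits an $\mathcal{N}$--set if and only if,
after a change of coordinates in $GL_3(\z)$, it is given by one of the equations
\[xy(x+y)=0,\qquad xyz=0,\qquad xy(x+y+2z)=0.\]
\end{theorem}

\pf{Theorem \ref{planes}}
The three lines $xy(x+y)=0$ in $\real^2$ admit an $\mathcal{N}$--set by Theorem \ref{main}, and its product with
$[0,1]$ settles the first case. The second case is $k(3)=2$. In the third case the coordinates
$(X,Y,Z)=(x,y,x+y+2z)$ turn $\z^3$ into the lattice of integer vectors with even sum. Let $A$ be its Voronoi cell,
\[|X|+|Y|\leqslant1,\qquad|X|+|Z|\leqslant1,\qquad|Y|+|Z|\leqslant1.\]
The only integer points of $A-A=2A$ with $XYZ\ne0$ are $(\pm1,\pm1,\pm1)$, and they have odd sum.

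For the converse, suppose first that the planes are the kernels of primitive integral forms $f_1,f_2,f_3$. By Lemma
\ref{chain}, their lattice points cannot be covered by two distinct subgroups of the same prime index. So the $f_i$
are pairwise independent modulo every prime, and we can choose coordinates with
\[f_1=x,\quad f_2=y,\quad f_3=ax+by+mz,\qquad m\geqslant0,\quad\gcd(a,m)=\gcd(b,m)=1.\]
After a further change of coordinates, the values $m=0,1,2$ give the three listed cases. Assume that
$m\geqslant3$. The map $(f_1,f_2,f_3)$ carries $\z^3$ onto the lattice
\[\Lambda=\{(X,Y,Z)\in\z^3:Z\equiv aX+bY\bmod m\}.\]
Compose it with the vertex map of Lemma \ref{maps}, and extend affinely over the simplices. We obtain a map
$\real^3/\z^3\to\real^3/\Lambda$ of degree one. So the images $T=(t_0,t_1,t_2,t_3)$ of the positively oriented
tetrahedra of the torus have total signed volume $m$. Any two vertices of one $T$ agree in some coordinate.

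For a triangle $\tau$ let $\mu(\tau)$ be the coordinatewise median of its vertices. Let $T_j$ be $T$ with $t_j$
omitted, and put
\[\omega(T)=\vol(T)-\sum_{j=0}^3(-1)^j\vol(\mu(T_j),T_j),\]
where all volumes are signed. Each triangle of the torus occurs twice, with opposite orientations, so
$\sum_T\omega(T)=m$. We now compute $\omega(T)$.

Suppose that three vertices, say $t_1,t_2,t_3$, agree in one coordinate, say $Z$. If $t_0$ agrees with them there,
then all terms of $\omega(T)$ vanish. Otherwise each of them agrees with $t_0$ in $X$ or $Y$. Then all four vertices
lie on the three axis-parallel lines through the point $o=(X(t_0),Y(t_0),Z(t_1))$. For each $j$, either
$\mu(T_j)=o$, or $T_j$ and $\mu(T_j)$ lie in a plane spanned by two of these lines. In both cases
$\vol(\mu(T_j),T_j)=\vol(o,T_j)$, and so again $\omega(T)=0$.

If no three vertices agree in a coordinate, then each coordinate accounts for at most two of the six pairs of
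vertices, and hence for exactly two disjoint pairs. The vertices are then
\[t,\quad t+(0,v,w),\quad t+(u,0,w),\quad t+(u,v,0).\]
These are alternate corners of a box, and the four medians are the other corners. The five tetrahedra in
$\omega(T)$ tile the box and are counted with the same sign, so $\omega(T)=\pm uvw$. Since the vertices lie in
$\Lambda$, we have $w\equiv bv\equiv au$ and $au+bv\equiv0$ modulo $m$. Hence $m'=m/\gcd(m,2)$ divides $u$, $v$
and $w$. We conclude that $m'^3$ divides $m$, which is false for $m\geqslant3$.

Finally, suppose that the third plane is irrational. Its lattice points lie on a rational line $l$. Replace the
first two planes by rational planes containing their lattice points, and the third by any rational plane containing
$l$. The union still admits an $\mathcal{N}$--set, so we may take $f_1=x$ and $f_2=y$. If $l$ is the $z$--axis we can
choose $f_3=f_1$. Otherwise we can choose a primitive form $f_3$ vanishing on $l$ with $f_3(0,0,1)\geqslant3$. Both
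choices contradict the rational case.\done

\medskip

We have not determined the order of the error term in Theorem \ref{dim}, and we close with the following question.

\begin{question}
Is $k(n)-n/2$ unbounded?
\end{question}

\end{document}
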